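\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{dtt}{$\Delta$-Transitivity Theorem}

\DeclareMathOperator{\Int}{int}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On joint transitivity, minimality and weak mixing along all polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize joint transitivity of arbitrary polynomial iterates in minimal $\Z^k$-systems: it holds exactly when the product sequence and all difference sequences are transitive. This solves a problem of Donoso, Koutsogiannis and Sun and proves a conjecture of \'Alvarez. The criterion follows from a theorem that lifts polynomial return times from the maximal pronilfactor, up to a set of Banach density zero. In the weakly mixing case the return times have Banach density one. We prove the latter also for a single non-invertible, weakly mixing and strongly transitive map, which strengthens the $\Delta$-transitivity theorem of Kwietniak and Oprocha. Two examples show the limits of the criterion.
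\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of topological dynamics is that minimality turns information about two open sets into information about any number of them. The model result is the following.

\begin{dtt}[{\cite[Theorems 4 and 5]{KO}}]
Let $f$ be a weakly mixing continuous map of a compact metric space $X$. If $f$ is minimal, or merely strongly transitive, then for every $d$ and for a residual set of $x\in X$ the set $\{(f^n(x),f^{2n}(x),\ldots,f^{dn}(x)):n\in\N\}$ is dense in $X^d$.
\end{dtt}

For minimal homeomorphisms this is due to Glasner \cite{G94}, and Moothathu \cite{Moo} found an elementary proof. Kwietniak and Oprocha removed invertibility. Can $n,2n,\ldots,dn$ be replaced by arbitrary polynomials, and $f$ by several commuting maps? What exactly should then take the place of weak mixing? For how many $n$ does a prescribed pattern occur?

Let $(T_\gamma)_{\gamma\in\Z^k}$ be a minimal action on $X$. Polynomials $p_1,\ldots,p_d\colon\Z^L\to\Z^k$ are \emph{jointly transitive} if the set $\{(T_{p_1(n)}x,\ldots,T_{p_d(n)}x):n\in\Z^L\}$ is dense in $X^d$ for a residual set of $x$. There are two simple necessary conditions, modelled on the joint ergodicity criterion of Berend and Bergelson \cite{BB}:
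\begin{description}
\item[$(\star)$] the sequence $(T_{p_i(n)-p_j(n)})_n$ is transitive on $X$ whenever $1\le i<j\le d$;
\item[$(\star\star)$] the sequence $(T_{p_1(n)}\times\cdots\times T_{p_d(n)})_n$ is transitive on $X^d$.
\end{description}

Huang, Shao and Ye \cite{HSY} proved joint transitivity of polynomial iterates, even for nilpotent groups, when \emph{every} nontrivial element of the group is minimal and weakly mixing. Donoso, Koutsogiannis and Sun \cite{DKS} showed that $(\star)$ and $(\star\star)$ suffice for linear iterates, and asked for a characterization in the polynomial case \cite[Problem 1.8]{DKS}. \'Alvarez \cite{Al} treated iterates $T_i^{q_i(n)}$ with transitive $T_i$ and polynomials $q_i$ of distinct degrees. He conjectured that $(\star\star)$ remains sufficient for such iterates when the $q_i$ are only pairwise independent \cite[Conjecture 1.3]{Al}.

Our Theorem~\ref{thm:main} shows that \emph{$(\star)$ and $(\star\star)$ are sufficient for all polynomials and all minimal $\Z^k$-systems}. It settles both the problem and the conjecture. The corresponding statement in ergodic theory was recently proved by Koutsogiannis, Kuca and Sun \cite{KKS}. It does not apply here, because topological transitivity of a sequence does not imply its ergodicity for any invariant measure.

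The criterion comes from Theorem~\ref{thm:density}, by which return times of compact sets lift from the maximal pronilfactor outside a set of Banach density zero. For one homeomorphism, this factor was shown to be characteristic for linear iterates in \cite{GHSWY} and for polynomials by Qiu \cite{Qiu}. In that case the exceptional times for open sets were known not to be piecewise syndetic \cite{GKLMRR}; see \cite{Kou} for a finite-step refinement, which we do not pursue. For weakly mixing systems we obtain return times of Banach density one (Theorem~\ref{thm:wm}). In Theorem~\ref{thm:strong} we get the same conclusion, along polynomials, under the exact hypotheses of the $\Delta$-Transitivity Theorem.

The proof has two inductions. The first is Bergelson's PET induction \cite{Ber}, run with the covering argument of \cite{KO} as developed in \cite{HSY,Qiu}. It controls a pattern by cubes whose directions need not act transitively. The second induction enlarges these directions. It is a topological counterpart of the seminorm smoothing of Frantzikinakis and Kuca \cite{FK} (see also \cite{KKS}), and it borrows the ideas of cube extensions \cite{Host,DS} and of concatenation \cite{TZ}. Both inductions rest on a lifting lemma, proved by writing random labels on a large grid (Lemma~\ref{lem:lift}). Finally, Section~\ref{sec:ex} shows that the criterion extends neither to nilpotent groups nor to commuting strongly transitive maps.

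\section{Preliminaries}

All spaces are compact and metrizable, and all acting groups are countable. A family $(S_n)$ of maps is \emph{transitive} if for all nonempty open $U,V$ there is $n$ with $U\cap S_n^{-1}V\ne\emptyset$. A system is \emph{minimal} if all orbits are dense, and \emph{weakly mixing} if its Cartesian square is transitive. A continuous map is \emph{semi-open} if images of nonempty open sets have nonempty interior. Preimages of nowhere dense sets under such a map are nowhere dense. Factor maps between minimal systems are semi-open.

A set $S\subset\Z^L$ has \emph{Banach density zero} if its proportion in a cube of side $r$ tends to $0$ as $r\to\infty$, uniformly in the position of the cube. Otherwise it has \emph{positive upper Banach density}. It has \emph{Banach density one} if its complement has Banach density zero.

Let $\Gamma\cong\Z^k$. For $H\le\Gamma$, let $H^*$ consist of the elements having a nonzero multiple in $H$. Then $H^*/H$ is finite and $H^*$ is a direct summand of $\Gamma$. A \emph{polynomial} is a map $\Z^L\to\Gamma$ whose coordinates are polynomials with rational coefficients. Given polynomials $p_1,\ldots,p_d$, where $d\ge1$, put $p_0=0$ and
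\[
G_{ij}=\big\langle (p_i-p_j)(n)-(p_i-p_j)(0):n\in\Z^L\big\rangle^*,\qquad 0\le i<j\le d.
\]
For subsets $U_0,\ldots,U_d$ of a $\Gamma$-system let
\[
R(U_0,\ldots,U_d)=\Big\{n\in\Z^L:\bigcap_{i=0}^dT_{-p_i(n)}U_i\ne\emptyset\Big\}.
\]
By Baire's theorem, joint transitivity means that this set is nonempty for all nonempty open $U_i$. We fix a bound $D\ge1$ for the degrees.

Consider a finite family of polynomials with nonconstant pairwise differences and a distinguished member $p$. Its \emph{weight} is $(w_D,\ldots,w_1)$, where $w_j$ counts the distinct leading forms of degree $j$ among the differences $q-p$ with $q$ in the family. Weights are well ordered lexicographically. We use the following standard observation.
\begin{description}
\item[(W)] Let $p=0$. Delete $p$, replace each other member $q$ by finitely many polynomials $q(\cdot+m)+\gamma$, and distinguish a new member of least degree. Then the weight decreases.
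\end{description}
Indeed, the replacement preserves leading forms. If the new distinguished member has degree $j$, subtracting it lowers $w_j$ and preserves $w_i$ for $i>j$.

Let $\bQ^{[s]}(X)$ be the closure of the set of points $(T_{\eps\cdot b}x)_{\eps\in\{0,1\}^s}$ with $x\in X$ and $b\in\Gamma^s$, where $\eps\cdot b=\sum\eps_lb_l$. Let $\mathbf{RP}^{[s]}$ be the set of pairs $(x,y)$ with $(y,x,\ldots,x)\in\bQ^{[s+1]}(X)$. A \emph{nilsystem} is an action by translations on a compact nilmanifold. We recall two known results.

\begin{thm}[\cite{HKM,SY,GGY,GMV}]\label{thm:structure}
Let $X$ be a minimal $\Z^k$-system. Each $\mathbf{RP}^{[s]}$ is a closed invariant equivalence relation, and $X_s=X/\mathbf{RP}^{[s]}$ is an inverse limit of nilsystems. The factor $X_0$ is trivial and $X_1$ is the maximal equicontinuous factor. For $s\ge1$, the factor $X_{s-1}$ is the quotient of $X_s$ by a free continuous action of a compact abelian group $A_s$ commuting with $\Z^k$. If two points of $\bQ^{[s+1]}(X_s)$ differ coordinatewise by elements $u_\eps\in A_s$, then $\sum_\eps(-1)^{|\eps|}u_\eps=0$.
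\end{thm}

The inverse limit $X_\infty$ of the $X_s$ is the \emph{maximal pronilfactor}. It is distal, hence trivial when $X$ is weakly mixing.

\begin{thm}[\cite{Lei}]\label{thm:leibman}
Let $Z$ be a connected nilmanifold of a nilpotent Lie group $G$ with identity component $G^\circ$. A polynomial orbit $(g(n)z)_{n\in\Z^L}$ is dense in $Z$ if and only if its image in the torus $[G^\circ,G^\circ]\backslash Z$ is dense.
\end{thm}

The group $G$ acts on this torus by unipotent affine maps.

\section{Cubes and dual sets}

In this section an abelian group $\Gamma$ acts on a space $Y$. Our goal is Lemma~\ref{lem:lift}.

A family $\cA$ of open sets is \emph{stable} if it contains $Y$, is $\Gamma$-invariant, and is closed under finite intersections. The \emph{hull} $[V]_\cA$ of an open set $V$ is the largest open set $U$ such that every member of $\cA$ meeting $U$ also meets $V$. The hull contains $V$, increases with $V$, decreases with $\cA$, and commutes with each $T_\gamma$. An open set lies in the hull for a union of families exactly when it lies in the hull for each of them.

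\begin{lem}\label{lem:hull}
Let $Y$ be minimal and $\cA$ stable, and write $[\,\cdot\,]=[\,\cdot\,]_\cA$.
\begin{enumerate}
\item The members of $\cA$ contained in $[V]$ have dense union in $[V]$.
\item If $V_\alpha$ are open and $V\subset\overline{\bigcup_\alpha V_\alpha}$, then $[V]\subset\overline{\bigcup_\alpha[V_\alpha]}$.
\item If $A\in\cA$, then $[A]\subset\overline A$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U$ be nonempty and open. Suppose that each nonempty member of $\cA$ contains a nonempty member disjoint from $U$. By invariance the same holds for each translate of $U$. This is impossible, since finitely many translates cover $Y$. So there is a nonempty $A\in\cA$ all of whose nonempty subsets from $\cA$ meet $U$. Thus $A$ meets $U$ and $A\subset[U]$.

If $U\subset[V]$, then $[U]\subset[V]$, which gives (1). If $U$ meets $[V]$, apply the above to $U\cap[V]$. We get $A\subset[U]$ which meets $[V]$, and hence meets $V$. Therefore
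\[
U\cap[V]\neq\emptyset\iff[U]\cap V\neq\emptyset.
\]
For (2), if $U$ meets $[V]$, then $[U]$ meets some $V_\alpha$, so $U$ meets $[V_\alpha]$. For (3), if $U$ meets $[A]$, then $A$ meets $[U]$, and hence $U$.
\end{proof}

Let $\bB=(B_1,\ldots,B_s)$ be a finite, possibly empty, tuple of subgroups of $\Gamma$. A \emph{$\bB$-grid} is a family
\[
y_a=T_{b(a)}y,\qquad b(a)=b_1(a_1)+\cdots+b_s(a_s),\qquad a\in I^s,
\]
where $I$ is finite, $y\in Y$ and $b_l\colon I\to B_l$. For $I=\{0,1\}$ we call it a \emph{$\bB$-cube} with \emph{apex} $y_0$. We write $U\to_\bB V$ if some $\bB$-cube has its apex in $V$ and all other vertices in $U$.

Given open sets $O_\eps$ for $\eps\in\{0,1\}^s\setminus\{0\}$, the apexes of the $\bB$-cubes with $y_\eps\in O_\eps$ for all $\eps\neq0$ form an open set, called a \emph{dual set}. Finite intersections of dual sets form a stable family $\cA_\bB(Y)$, whose hull we denote by $[\,\cdot\,]_\bB$. This family contains every $B_l$-invariant open set, does not depend on the order of the groups, and grows when groups are appended. The preimage of a dual set under a continuous equivariant map is a dual set.

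\begin{lem}\label{lem:grid}
Let $\cE$ be stable, let $U,V$ be open, and assume that $U'\to_\bB V$ for every nonempty $U'\in\cE$ contained in $U$. Suppose that a $\bB$-grid satisfies $y_a\in E_a\in\cE$ for all $a$, and that $E_v\subset U$. Then there is a $\bB$-grid with $y'_v\in V$ and $y'_a\in E_a$ for all $a\ne v$.
\end{lem}
\begin{proof}
We may assume that $b_l(v_l)=0$ for all $l$. The set $U'=\bigcap_aT_{-b(a)}E_a$ is nonempty, belongs to $\cE$, and lies in $U$. Take $y'\in V$ and $c_l\in B_l$ with $T_{\eps\cdot c}y'\in U'$ for $\eps\neq0$. Replace $y$ by $y'$, and add $c_l$ to $b_l(j)$ for every $j\neq v_l$.
\end{proof}

\begin{lem}\label{lem:cube}
An open set $U$ lies in $[V]_\bB$ if and only if $U'\to_\bB V$ for every nonempty open $U'\subset U$.
\end{lem}
\begin{proof}
The dual set with all $O_\eps=U'$ contains $U'$. If $U'\subset[V]_\bB$, this dual set meets $V$, so $U'\to_\bB V$. Conversely, let $y\in U$ belong to $r$ dual sets. The $r$ witnessing cubes fit into one grid indexed by $\{0,\ldots,r\}^s$, the $j$th cube occupying $\{0,j\}^s$. Lemma~\ref{lem:grid} with $v=0$ produces a point of $V$ in the same dual sets.
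\end{proof}

For $a,a'\in I^s$, let $a^\eps$ have $l$th coordinate $a_l$ if $\eps_l=0$, and $a'_l$ otherwise.

\begin{lem}\label{lem:random}
Let $s,r\ge1$ and $\delta>0$. There are a finite set $I$ and a map $\lambda\colon I^s\to\{0,\ldots,r\}$ such that $\lambda^{-1}(0)$ has density at least $1/(2r+2)$ and the following holds. For every $j\in\{1,\ldots,r\}$ and every $S\subset I^s$ of density at least $\delta$, there are $a,a'$ with $\lambda(a)=j$ and $a^\eps\in S$ for all $\eps\ne0$.
\end{lem}
\begin{proof}
For real $h$ put $\|h\|^{2^s}=\E_{a,a'}\prod_\eps h(a^\eps)\ge0$. The Gowers--Cauchy--Schwarz inequality \cite[Appendix B]{GT} says that $|\E_{a,a'}\prod_\eps h_\eps(a^\eps)|\le\prod_\eps\|h_\eps\|$. In particular $|\E h|\le\|h\|$.

Choose the values of $\lambda$ independently and uniformly, and let $h_j=1_{\{\lambda=j\}}-1/(r+1)$. The expectation of $\|h_j\|^{2^s}$ is at most $s/|I|$, since only pairs with $a_l=a_l'$ for some $l$ contribute. For large $I$ we can therefore make $\|h_0\|,\ldots,\|h_r\|$ as small as we wish. This gives the density bound, and also
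\[
\E_{a,a'}1_{\{\lambda=j\}}(a)\prod_{\eps\ne0}1_S(a^\eps)\ge\frac{\|1_S\|^{2^s}}{r+1}-\|h_j\|\ge\frac{\delta^{2^s}}{r+1}-\|h_j\|>0.\qedhere
\]
\end{proof}

To deal with densities we need a relative form of minimality. An extension $J\to\Omega$ of systems, for any acting group, is \emph{minimal over $\Omega$} if no proper closed invariant subset of $J$ maps onto $\Omega$. By Zorn's lemma every extension contains such a subsystem. If $J$ is minimal over $\Omega$, then:
\begin{description}
\item[(C)] For every nonempty open $O\subset J$, finitely many translates of $O$ cover all the fibres over some nonempty open subset of $\Omega$.
\end{description}
Indeed, the complement of the union of all translates is a proper closed invariant set, so it misses a fibre. Finitely many translates cover that fibre, and hence all nearby fibres.

\begin{lem}\label{lem:lift}
Let an abelian group $\Gamma'$ act on $\Omega$, preserving a probability measure $\nu$ of full support, and let $J$ be a $\Gamma'$-system minimal over $\Omega$. Let $\pi\colon J\to Y$ be continuous and equivariant along a homomorphism $\phi\colon\Gamma'\to\Gamma$, and suppose that it maps each fibre of $J\to\Omega$ onto $Y$. Let $\bB'$ be a tuple of subgroups of $\Gamma'$ and $\bB=\phi(\bB')$.

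Suppose that $\cE$ is a stable family in $Y$, that $U,V\in\cE$, and that $U'\to_\bB V$ for every nonempty $U'\in\cE$ contained in $U$. Then $\pi^{-1}U\subset[\pi^{-1}V]_{\bB'}$.
\end{lem}
\begin{proof}
The case $s=0$ is trivial. Let $O\subset\pi^{-1}U$ be nonempty and open. By Lemma~\ref{lem:cube} it is enough to show that $O\to_{\bB'}\pi^{-1}V$.

By (C) there are a finite $F\subset\Gamma'$ and a nonempty open $Q\subset\Omega$ such that each point over $Q$ is moved into $O$ by some element of $F$. Choose a maximal subset $\{g_1,\ldots,g_r\}$ of $F$ for which
\[
U^*=\bigcap_{j=1}^rT_{-\phi(g_j)}U\ne\emptyset.
\]
Suppose that $z$ lies over $Q$ and $\pi z\in U^*$. If $g\in F$ moves $z$ into $O$, then $\pi z\in U^*\cap T_{-\phi(g)}U$. By maximality, $g$ is one of the $g_j$.

Take $\lambda$ from Lemma~\ref{lem:random} with $\delta=\nu(Q)/(r(2r+2))$. Start with a constant grid in $U^*$ and apply Lemma~\ref{lem:grid} repeatedly, to translates of the pair $U,V$. We obtain a $\bB$-grid $y_a=T_{b(a)}y$ such that
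\[
y_a\in U^*\ \text{ if }\lambda(a)=0,\qquad y_a\in T_{-\phi(g_j)}V\ \text{ if }\lambda(a)=j\geq 1.
\]
Lift each $b_l$ to a map $b'_l\colon I\to B'_l$. As $\nu$ is invariant, there is $\omega\in\Omega$ such that $T_{b'(a)}\omega\in Q$ for a proportion at least $\nu(Q)$ of the indices $a\in\lambda^{-1}(0)$. Pick $z$ over $\omega$ with $\pi z=y$, and put $z_a=T_{b'(a)}z$.

For each of these indices some $g_j$ moves $z_a$ into $O$. Hence for some $j$ the set $S=\{a:T_{g_j}z_a\in O\}$ has density at least $\delta$. Take $a,a'$ as in Lemma~\ref{lem:random}. The points $T_{g_j}z_{a^\eps}$ form a $\bB'$-cube with apex in $\pi^{-1}V$ and all other vertices in $O$.
\end{proof}

\section{Polynomial patterns and hulls}

The main result of this section is Theorem~\ref{thm:hull}. It holds in every minimal system, with no transitivity assumption on subgroups.

Let $\Gamma$ be free abelian of finite rank and let $X$ be a minimal $\Gamma$-system. Let $\cP$ be the group of polynomials $\Z^L\to\Gamma$ of degree at most $D$. For $x\in X$ and $n\in\Z^L$ define $\xi_{x,n}\in X^\cP$ by $\xi_{x,n}(p)=T_{p(n)}x$. Let $W(X)$ be the closure of the set of these points. The solvable group $\cN=\cP\rtimes\Z^L$ acts on $W(X)$ by
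\[
(q\xi)(p)=\xi(p+q),\qquad(\sigma^m\xi)(p)=\xi(p(\cdot+m)).
\]
Thus $q\xi_{x,n}=\xi_{T_{q(n)}x,n}$ and $\sigma^m\xi_{x,n}=\xi_{x,n+m}$. The constants form a central subgroup $\Gamma$ of $\cN$. We put $\cK=\Gamma\times\Z^L\le\cN$.

Fix a $\Z^L$-system $\Omega$ which has a dense orbit and an invariant probability measure $\nu$ of full support. Let $\cP$ act trivially on $\Omega$. A \emph{model} of $X$ is an $\cN$-subsystem $M\subset W(X)\times\Omega$ which is minimal over $\Omega$. The evaluations $e_p(\xi,\omega)=\xi(p)$ are $\Gamma$-equivariant maps $M\to X$.

\begin{lem}\label{lem:model}
Let $M$ be a model.
\begin{enumerate}
\item The $\cK$-subsystems of $M$ which are minimal over $\Omega$ have dense union.
\item There is an invariant probability measure of full support on $M$.
\item Let $J$ be either $M$ or any $\cK$-system minimal over $\Omega$. Every continuous $\Gamma$-equivariant map from $J$ to a minimal $\Gamma$-system is semi-open.
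\end{enumerate}
\end{lem}
\begin{proof}
Let $\cK_j$ be generated by $\Z^L$ and the polynomials of degree at most $j$. Then $\cK=\cK_0\lhd\cK_1\lhd\cdots\lhd\cK_D=\cN$. In a $\cK_{j+1}$-system minimal over $\Omega$, the union of the $\cK_j$-subsystems minimal over $\Omega$ is invariant and maps onto $\Omega$. So it is dense, and (1) follows by induction. By amenability $\nu$ lifts to an invariant measure on $M$, which has full support by (C). For (3), the union of the $\Gamma$-minimal subsets of $J$ is invariant and meets every fibre, so it is dense. On each of these subsets the map is semi-open.
\end{proof}

The next lemma is the PET induction. It leaves an arbitrary auxiliary condition $P$ intact, which is essential later.

\begin{lem}\label{lem:pet}
Let $M$ be a model of $X$, let $\bC$ be a tuple of subgroups of $\Gamma$, and let $\Lambda\le\Gamma$. Put $\cA=\bigcup_\bB\cA_{\bC,\bB}$, where $\bB$ runs over the tuples of nontrivial subgroups of $\Lambda$. Let $q_1,\ldots,q_t\in\cP$ have nonconstant pairwise differences, with each $q_i-q_i(0)$ taking values in $\Lambda$. Then for $P\in\cA(M)$ and open $U_i\subset X$,
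\[
P\cap\bigcap_ie_{q_i}^{-1}[U_i]_\cA\ne\emptyset\quad\Longrightarrow\quad P\cap\bigcap_ie_{q_i}^{-1}U_i\ne\emptyset.
\]
\end{lem}
\begin{proof}
The action of $\cP$ preserves $\cA(M)$, and $e_p\circ q=e_{p+q}$. So we may subtract any one $q_i$ from the whole family. Let $\cK$ act on $X$ through the projection $\phi\colon\cK\to\Gamma$.

\emph{Step 1.} Let $E\subset M$ be the intersection of a member of $\cA(M)$ with finitely many sets $e_{\gamma+\ell}^{-1}O$, where $O$ is open, $\gamma\in\Gamma$, and $\ell\colon\Z^L\to\Lambda$ is a nonzero homomorphism. Let $J$ be a $\cK$-system minimal over $\Omega$, with continuous equivariant maps $\iota\colon J\to M$ and $\pi\colon J\to X$. We claim that for every open $U\subset X$,
\begin{equation}\label{eq:linear}
\pi(\iota^{-1}E)\cap[U]_\cA\neq\emptyset\quad\Longrightarrow\quad\pi(\iota^{-1}E)\cap U\neq\emptyset.
\end{equation}
The map $e_{\gamma+\ell}$ is invariant under the group $\{(-\ell(m),m):m\in\Z^L\}\le\cK$, which $\phi$ maps onto a nontrivial subgroup of $\Lambda$. Hence $\iota^{-1}E\in\cA_{\bB'}(J)$ for a tuple $\bB'$ such that $\phi(\bB')$ is of the form $(\bC,\bB)$. The fibres of $J$ are $\Gamma$-invariant, so $\pi$ maps them onto $X$. Lemmas~\ref{lem:cube} and~\ref{lem:lift} give $\pi^{-1}[U]_\cA\subset[\pi^{-1}U]_{\bB'}$, and \eqref{eq:linear} follows.

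\emph{Step 2.} Suppose that all pairwise differences have degree one. We replace the hulls by the sets $U_i$ one at a time. To treat the index $i$, arrange that $q_i=0$, and let $E$ be the intersection of $P$ with the current conditions at the other indices. By Lemma~\ref{lem:model}(1), some $\cK$-subsystem $J\subset M$ minimal over $\Omega$ meets $E\cap e_0^{-1}[U_i]_\cA$. Now apply \eqref{eq:linear} with $\pi=e_0$.

\emph{Step 3.} In general we use induction on the weight. Let $q_1=0$ be the distinguished member; by Step 2 we may assume $t\ge2$. By Lemmas~\ref{lem:hull}(1) and~\ref{lem:model}(3), there are $A_i\in\cA(X)$ with $A_i\subset[U_i]_\cA$ such that $P\cap\bigcap_ie_{q_i}^{-1}A_i$ is nonempty. Replace $P$ by this intersection. Step 2 shows that
\[
E=P\cap\bigcap_{\deg q_i=1}e_{q_i}^{-1}U_i\neq\emptyset.
\]
We claim that there are $g_1,\ldots,g_r\in\cK$, say $g_a=(\gamma_a,m_a)$, such that
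\begin{equation}\label{eq:cover}
\bigcap_ag_a^{-1}E\ne\emptyset\qquad\text{and}\qquad\bigcap_aT_{-\gamma_a}A_1\subset\bigcup_aT_{-\gamma_a}U_1.
\end{equation}
Choose a $\cK$-subsystem $M'\subset M$ minimal over $\Omega$ which meets $E$. A point of $M'$ whose image in $\Omega$ has a dense orbit itself has a dense orbit in $M'$. So we can pick such a point $z$ in $E$. By compactness, it is enough to show that no $x\in X$ satisfies
\[
T_{\phi(g)}x\in\overline{A_1}\setminus U_1\quad\text{for all $g\in\cK$ with $gz\in E$.}
\]
Suppose that $x$ does. The orbit closure of $(z,x)$ contains a subsystem $J$ minimal over $\Omega$. Let $\iota,\pi$ be its coordinate projections. Then $\iota J=M'$, so the open set $\iota^{-1}E$ is nonempty, and $\pi$ maps it into $\overline{A_1}\setminus U_1$. Since $\pi$ is semi-open, the image meets $A_1\subset[U_1]_\cA$. This contradicts \eqref{eq:linear} and proves the claim.

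Next we arrange that the polynomials $q_i(\cdot+m_a)$ with $\deg q_i\ge2$ have nonconstant pairwise differences. For such $i,j$, the set of $m$ for which $q_i(\cdot+m)-q_j$ is constant is empty or a coset of a subgroup of infinite index. Let $Z$ be the union of these sets and of their translates by all $m_a-m_b$. Finitely many translates of $Z$ cannot cover $\Z^L$. So there is an infinite set $\Sigma\subset\Z^L$ in which distinct elements never differ by an element of $Z$. Put $E'=\bigcap_ag_a^{-1}E$. By Lemma~\ref{lem:model}(2) the sets $\sigma^{-n}E'$, $n\in\Sigma$, have the same positive measure. Hence $r$ of them, with distinct indices $n_1,\ldots,n_r$, have a common point. Replacing $m_a$ by $m_a+n_a$ gives the required property and preserves \eqref{eq:cover}.

Now form a new family. If $\deg q_i\ge2$, take the polynomials $\gamma_a+q_i(\cdot+m_a)$, each with the open set $U_i$. If $\deg q_i=1$, keep $q_i$, with the open set
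\[
\bigcap_aT_{-\gamma_a-q_i(m_a)+q_i(0)}U_i.
\]
Take $\bigcap_ag_a^{-1}P\in\cA(M)$ as the auxiliary condition. Any point of $\bigcap_ag_a^{-1}E$ witnesses the hypothesis of the lemma for these data, and the weight is smaller by (W). The induction hypothesis gives $z'\in M$ with
\[
g_az'\in P\cap\bigcap_{i\ge2}e_{q_i}^{-1}U_i\qquad\text{for all }a.
\]
In particular $T_{\gamma_a}e_0(z')=e_0(g_az')\in A_1$ for all $a$. By \eqref{eq:cover} we have $e_0(g_az')\in U_1$ for some $a$, and $g_az'$ is the required point.
\end{proof}

We return to the polynomials $p_0,\ldots,p_d$. Fix a model $M$ of $X$ and an open set $Q\subset\Omega$. A tuple $(U_i)_{i=0}^d$ of open sets is \emph{free} if $\bigcap_ie_{p_i}^{-1}U_i$ contains no point over $Q$. Since the evaluations are semi-open, we have the following rule.
\begin{description}
\item[(F)] If $U_i\subset\overline{\bigcup_\alpha U_{i,\alpha}}$ for each $i$ and all tuples $(U_{i,\alpha_i})$ are free, then $(U_i)$ is free.
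\end{description}
Call $H\le\Gamma$ \emph{large} if $H^*$ contains some $G_{ij}$. The next lemma trades a direction which is not large for directions of higher rank.

\begin{lem}\label{lem:rank}
Suppose that $H$ is not large, and let $\bC=(C_1,\ldots,C_t)$ be a tuple of subgroups of $\Gamma$. Put $\cA'=\bigcup_\bD\cA_{\bC,\bD}(X)$, where $\bD$ runs over the tuples of subgroups of $\Gamma$ of rank greater than that of $H$. If $U_i\in\cA_{\bC,H}(X)$ and $(U_i)$ is free, then $([U_i]_{\cA'})$ is free.
\end{lem}
\begin{proof}
\emph{Step 1: the cube extension.} Let $Y\subset X^{\{0,1\}^t}$ be the closure of the set of $\bC$-cubes. The group $\tilde\Gamma=\Gamma\times C_1\times\cdots\times C_t$ acts on the coordinate $\eps$ through $\phi_\eps(\gamma,c)=\gamma+\eps\cdot c$. We identify $\Gamma$ with its first factor.

This action is minimal, by a standard argument (compare \cite[Proposition 1.55]{GBook}). Take $x\in X$ and a minimal idempotent $u\in\beta\Gamma$ fixing $x$. Take a minimal idempotent $v\in\beta\tilde\Gamma$ with $uv=vu=v$. Each $\phi_\eps(v)$ is an idempotent below $u$, so it equals $u$. Hence $v$ fixes $(x,\ldots,x)$, and the orbit of this point is dense in $Y$.

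The apex map $\rho\colon Y\to X$ is equivariant along $\phi_0$. The assignment $\xi_{y,n}\mapsto\xi_{\rho y,n}$ extends to an equivariant surjection $W(Y)\to W(X)$: restrict $\xi$ to the $\Gamma$-valued polynomials and apply $\rho$. Choose a model $\tilde M$ of $Y$ inside the preimage of $M$. It maps onto $M$. Therefore a tuple $(V_i)$ is free for $M$ exactly when $(\rho^{-1}V_i)$ is free for $\tilde M$.

Let $\tilde C_l\le\tilde\Gamma$ consist of the elements with some $c\in C_l$ in the factor $\Gamma$, with $-c$ in the factor $C_l$, and with zeros elsewhere. Then $\phi_0(\tilde C_l)=C_l$, and $\tilde C_l$ fixes all coordinates with $\eps_l=1$. Write $\Gamma=H^*\oplus\Lambda$, and decompose $p_i=r_i+q_i$ accordingly. Since $H$ is not large, the $q_i$ have nonconstant pairwise differences. In particular $\Lambda\ne0$. Put
\[
\tilde\cA'=\bigcup_\bD\cA_{\tilde\bC,\bD},\qquad\cA=\bigcup_\bB\cA_{\tilde\bC,\bB},
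\]
where $\bB$ runs over the tuples of nontrivial subgroups of $\Lambda$.

\emph{Step 2: splitting the sets.} A \emph{piece} for $U_i$ is a set $P\cap E\subset\overline{\rho^{-1}U_i}$, where $P\in\cA_{\tilde\bC}(Y)$ and $E$ is open and $H$-invariant. We claim that every cube $y=(T_{\eps\cdot c}x)_\eps$ with $x\in U_i$ belongs to a piece.

By taking intersections, we may assume that $U_i$ is a single dual set, defined by sets $O_{\eps,\eta}$ with $\eps\in\{0,1\}^t$ and $\eta\in\{0,1\}$. Let $(c',h')$ be the directions of a cube witnessing $x\in U_i$. Put
\begin{align*}
P&=\{(x_\eps)\in Y:T_{\eps\cdot(c'-c)}x_\eps\in O_{\eps,0}\text{ for all }\eps\ne0\},\\
E&=\bigcup_{h\in H}\{(x_\eps)\in Y:T_{\eps\cdot(c'-c)+h}x_\eps\in O_{\eps,1}\text{ for all }\eps\}.
\end{align*}
Each condition in $P$ is invariant under some $\tilde C_l$, and $y\in P\cap E$. Every cube in $P\cap E$ has its apex in $U_i$. As cubes are dense in $Y$, the claim follows. Consequently $\rho^{-1}U_i$ lies in the closure of the union of the pieces.

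\emph{Step 3: hulls of pieces.} Let $E\subset Y$ be open and $H$-invariant, and let $\bB$ be as above. Write $H+\bB$ for the tuple of groups $H+B_l$. The set $U=[E]_{\tilde\bC,H+\bB}$ is $H$-invariant and contains $[E]_{\tilde\cA'}$. For a nonempty $H$-invariant open $U'\subset U$, Lemma~\ref{lem:cube} gives $U'\to_{\tilde\bC,H+\bB}E$. Dropping the $H$-components of the last directions, we get $U'\to_{\tilde\bC,\bB}E$. Apply Lemma~\ref{lem:lift} over a one-point system, with $\pi$ the identity and $\cE$ the family of $H$-invariant open sets. It yields $U\subset[E]_{\tilde\bC,\bB}$. Hence $[E]_{\tilde\cA'}\subset[E]_\cA$, and by Lemma~\ref{lem:hull}(3) every piece satisfies
\[
[P\cap E]_{\tilde\cA'}\subset\overline P\cap[E]_\cA\subset\overline{P\cap[E]_\cA}.
\]
Lemma~\ref{lem:lift} applied to $\rho$, followed by Lemma~\ref{lem:hull}(2), now gives
\[
\rho^{-1}[U_i]_{\cA'}\subset[\rho^{-1}U_i]_{\tilde\cA'}\subset\overline{\bigcup\big(P\cap[E]_\cA\big)},
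\]
where the union is over the pieces for $U_i$. By (F), every tuple of pieces $(P_i\cap E_i)$ is free, and it remains to show that $(P_i\cap[E_i]_\cA)$ is free.

\emph{Step 4: removing the polynomials $r_i$.} Suppose that it is not free. For $h=(h_0,\ldots,h_d)\in(H^*)^{d+1}$, let $W_h$ be the closure of the set of points $\xi_{y,n}$ with $r_i(n)\in h_i+H$ for all $i$. There are finitely many such sets; they are $\Gamma$-invariant and cover $W(Y)$. Let $M_h$ be the interior in $\tilde M$ of $\tilde M\cap(W_h\times\Omega)$. The sets $M_h$ have dense union. So for some $h$ the set
\[
P=M_h\cap(W(Y)\times Q)\cap\bigcap_ie_{p_i}^{-1}P_i
\]
meets $\bigcap_ie_{p_i}^{-1}[E_i]_\cA$. Its first two conditions are $\Lambda$-invariant, so $P\in\cA(\tilde M)$.

Let $E$ be any $H$-invariant open set and $\xi\in W_h$. If one of $\xi(p_i)$ and $\xi(q_i+h_i)$ lies in $E$, then by approximation the other lies in $\overline E$. By semi-openness, $e_{p_i}^{-1}E$ and $e_{q_i+h_i}^{-1}E$ differ within $M_h$ by a nowhere dense set. This applies both to $E_i$ and to $[E_i]_\cA$. Thus $P$ meets $\bigcap_ie_{q_i+h_i}^{-1}[E_i]_\cA$. By Lemma~\ref{lem:pet} it meets $\bigcap_ie_{q_i+h_i}^{-1}E_i$, and hence $\bigcap_ie_{p_i}^{-1}E_i$. This contradicts the freeness of $(P_i\cap E_i)$.
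\end{proof}

Let $\cG$ be the union of the families $\cA_\bB(X)$ over all tuples $\bB$ of large subgroups.

\begin{thm}\label{thm:hull}
If $(U_i)$ is free, then $([U_i]_\cG)$ is free.
\end{thm}
\begin{proof}
We prove this for sets $U_i\in\cA_\bB(X)$ by induction on $\bB$. That suffices, since for $\bB=(\{0\})$ every open set is a dual set. Order the tuples lexicographically by $(n_0,\ldots,n_k)$, where $n_j$ is the number of entries of rank $j$.

If all entries are large, then $[U_i]_\cG\subset\overline{U_i}$ by Lemma~\ref{lem:hull}(3), and (F) applies. Otherwise write $\bB=(\bC,H)$ with $H$ not large, and take $\cA'$ from Lemma~\ref{lem:rank}. By that lemma, every tuple of sets $A_i\in\cA'$ with $A_i\subset[U_i]_{\cA'}$ is free. These sets belong to a common family $\cA_{\bC,\bD}(X)$, and $(\bC,\bD)$ precedes $\bB$. So $([A_i]_\cG)$ is free. By Lemma~\ref{lem:hull}(1) and (2), $[U_i]_\cG$ lies in the closure of the union of all such $[A_i]_\cG$. We conclude by (F).
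\end{proof}

\section{Pronilfactors and joint transitivity}

In this section $\Gamma=\Z^k$ acts minimally on $X$, and $\pi\colon X\to X_\infty$ is the factor map. We first identify a large part of the hull. The exchange of directions in the next proof is taken from \cite{DKS}.

\begin{lem}\label{lem:directions}
If every $G_{ij}$ is transitive on $X$, then $\pi^{-1}(\Int\pi V)\subset[V]_\cG$ for every open $V$.
\end{lem}
\begin{proof}
A large group $H$ contains a subgroup $H'$ of finite index in some $G_{ij}$. Take a point with a dense $G_{ij}$-orbit, and let $O$ be the interior of its $H'$-orbit closure. Then $O$ is nonempty and $H'$ is transitive on it. If two $\Gamma$-translates of $O$ meet, their intersection is dense in both. Being regular open sets, they then coincide. By minimality, the translates form a finite clopen partition of $X$, and $H'$ is transitive on each cell. This partition defines an equicontinuous factor, so each fibre of $\pi$ lies in one cell.

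Let $H_1,\ldots,H_s$ be large, and let $U'\subset\pi^{-1}(\pi V)$ be nonempty and open. Pick $x\in U'$ and $y\in V$ with $\pi x=\pi y$. Shrink $U'$ and $V$ around these points so that they lie in a common cell of each of the $s$ partitions. As $(y,x,\ldots,x)\in\bQ^{[s]}(X)$, some $(\Gamma,\ldots,\Gamma)$-cube has its apex in $V$ and all other vertices in $U'$.

Fix all directions of this cube but the $l$th. The possible base points of the face $\eps_l=0$, and those of the face $\eps_l=1$, form two nonempty open subsets of one cell. So the $l$th direction can be chosen in $H_l$. Doing this for $l=1,\ldots,s$ gives $U'\to_{H_1,\ldots,H_s}V$, and Lemma~\ref{lem:cube} applies.
\end{proof}

\begin{lem}\label{lem:distal}
The $\cN$-system $W(X_\infty)$ is distal and minimal.
\end{lem}
\begin{proof}
The orbit of $\xi_{x,0}$ is dense, so it is enough to prove that each $W(X_s)$ is distal. We use induction on $s$. Let $\xi,\xi'\in W(X_s)$ be proximal. Their images in $W(X_{s-1})$ coincide, so they differ by a map $u\colon\cP\to A_s$. The group $\cN$ acts on such maps by the formulas defining its action on $W(X_s)$. By proximality, $g_ju\to0$ pointwise for some $g_j\in\cN$.

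Both $\xi$ and $\xi'$ send each parallelepiped $(p+\eps\cdot q)_\eps$ of dimension $s+1$ into $\bQ^{[s+1]}(X_s)$. By Theorem~\ref{thm:structure}, all differences of $u$ of order $s+1$ vanish. Suppose that $u\ne0$, and write $\partial_qu=u(\cdot+q)-u$. Choose $t\geq0$ maximal, and then $q_1,\ldots,q_t$ with the least sum of degrees, such that $\partial_{q_1}\cdots\partial_{q_t}u\ne0$. Differences of order $t$ are constant and additive in each $q_l$. By the choice of degrees, ours does not change when the $q_l$ are replaced by $q_l(\cdot+m)$. So $\partial_{q_1}\cdots\partial_{q_t}(gu)$ is the same nonzero constant for all $g\in\cN$, a contradiction.
\end{proof}

\begin{thm}\label{thm:density}
Let $X$ be a minimal $\Z^k$-system on which every $G_{ij}$, $0\le i<j\le d$, is transitive. Let $U_i\subset X$ be open and let $K_i\subset\Int\pi U_i$ be compact. Then
\[
R(K_0,\ldots,K_d)\setminus R(U_0,\ldots,U_d)
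\]
has Banach density zero.
\end{thm}
\begin{proof}
Suppose that this set $S$ has positive upper Banach density. Then the orbit closure of $1_S$ in $\{0,1\}^{\Z^L}$ carries an ergodic measure $\nu$ giving positive mass to $\{\omega:\omega(0)=1\}$. Let $\Omega$ be the support of $\nu$, let $Q=\{\omega\in\Omega:\omega(0)=1\}$, and pick $\omega_0\in Q$ with a dense orbit in $\Omega$.

Let $\widehat W$ be the closure of the set of all points $(\xi_{x,n},\sigma^n1_S)$. It is $\cN$-invariant. As $S$ misses $R(U_0,\ldots,U_d)$, no $(\xi,\omega)\in\widehat W$ has $\omega(0)=1$ and $\xi(p_i)\in U_i$ for all $i$. On the other hand, $\omega_0$ is a limit of points $\sigma^n1_S$ with $n\in S\subset R(K_0,\ldots,K_d)$. By compactness there is $z_0=(\xi_0,\omega_0)\in\widehat W$ with $\pi\xi_0(p_i)\in K_i$ for all $i$.

Choose a model $M$ inside the orbit closure of $z_0$. Then $(U_i)$ is free. By Theorem~\ref{thm:hull} and Lemma~\ref{lem:directions}, so is $(\pi^{-1}\Int\pi U_i)$.

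The set $\{v\in\beta\cN:vz_0\in M,\ v\omega_0=\omega_0\}$ is a nonempty closed subsemigroup, so it contains an idempotent $v$. The points $\xi_0$ and $v\xi_0$ are proximal. By Lemma~\ref{lem:distal} they have the same image in $W(X_\infty)$. Thus $vz_0\in M$ lies over $Q$, and $\pi e_{p_i}(vz_0)\in K_i\subset\Int\pi U_i$ for all $i$. This contradicts freeness.
\end{proof}

It remains to treat nilsystems. We reduce to affine maps of tori, as in \cite{FKra}.

\begin{lem}\label{lem:nil}
Let $Z$ be a minimal $\Z^k$-nilsystem. If $(\star\star)$ holds in its maximal equicontinuous factor, then $p_1,\ldots,p_d$ are jointly transitive on $Z$.
\end{lem}
\begin{proof}
Let $U_0,\ldots,U_d$ be nonempty and open. Let $Z^\circ$ be a component of $Z$ meeting $U_0$, and let $\Gamma_0\le\Gamma$ be its stabilizer. The components form a finite factor. So there is $r\in\Z^L$ such that every $T_{-p_i(r)}U_i$ meets $Z^\circ$. Choose $c\in\N$ such that the polynomials $q_i(m)=p_i(r+cm)-p_i(r)$ take values in $\Gamma_0$. It is enough to show that $(T_{q_1(m)}z,\ldots,T_{q_d(m)}z)_m$ is dense in $(Z^\circ)^d$ for a dense set of $z\in Z^\circ$. By Theorem~\ref{thm:leibman} we may check this on the torus $\T$ associated with $Z^\circ$.

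If the sequence is not dense for some $z\in\T$, then Weyl's theorem gives characters $f_i\colon\T\to\R/\Z$, not all zero, such that
\begin{equation}\label{eq:affine}
\sum_{i=1}^df_i(T_{q_i(m)}z)=\sum_{i=1}^df_i(z)\qquad\text{for all }m.
\end{equation}
For fixed $f_i$, the solutions $z$ of these affine equations form a closed set which is nowhere dense or equal to $\T$. By Baire's theorem we need only exclude the second case.

So suppose that \eqref{eq:affine} holds for all $z$, with affine maps $f_i$ which are not all constant. For $\gamma\in\Gamma_0$ it also holds with the maps $f_i\circ T_\gamma-f_i$, by commutativity. By unipotence, boundedly many such operations make all the maps constant. We may therefore assume that the $f_i$ are not all constant, but that $f_i\circ T_\gamma-f_i$ is a constant $\theta_i(\gamma)$ for all $i$ and all $\gamma\in\Gamma_0$.

Extend the homomorphisms $\theta_i$ to $\Gamma$. View $f_i$ as a function on $Z^\circ$, and extend it to $Z$ by $f_i(T_\gamma z)=f_i(z)+\theta_i(\gamma)$. These are continuous eigenfunctions, and $(z_i)\mapsto\sum f_i(z_i)$ maps $Z^d$ onto $\R/\Z$. The hypothesis implies that the values of $\sum_i\theta_i(p_i(n))$ are dense in $\R/\Z$. But by \eqref{eq:affine} this polynomial is constant on $r+c\Z^L$, so it takes only finitely many values. This is a contradiction.
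\end{proof}

We can now prove the criterion.

\begin{thm}\label{thm:main}
Let $X$ be a minimal $\Z^k$-system and let $p_1,\ldots,p_d\colon\Z^L\to\Z^k$ be polynomials. The following are equivalent:
\begin{enumerate}
\item $p_1,\ldots,p_d$ are jointly transitive.
\item Conditions $(\star)$ and $(\star\star)$ hold.
\item Every $G_{ij}$, $0\le i<j\le d$, is transitive on $X$, and $(\star\star)$ holds in the maximal equicontinuous factor of $X$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Condition $(\star)$ is immediate. Given nonempty open sets $U_i,V_i$, minimality provides $\gamma_i$ with $U=\bigcap_{i=1}^dT_{-\gamma_i}U_i\neq\emptyset$. Any $n\in R(U,T_{-\gamma_1}V_1,\ldots,T_{-\gamma_d}V_d)$ satisfies $U_i\cap T_{-p_i(n)}V_i\ne\emptyset$ for all $i$. This proves (2).

Under (2), all sequences $(T_{p_i(n)-p_j(n)})_n$ with $0\le i<j\le d$ are transitive, and (3) follows.

Assume (3), and let $U_0,\ldots,U_d$ be nonempty and open. Since $\pi$ is semi-open, there are compact sets $K_i\subset\Int\pi U_i$ with nonempty interiors. These interiors contain preimages of nonempty open subsets of a common nilsystem factor. By Lemma~\ref{lem:nil} the open set
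\[
\{\xi\in W(X_\infty):\xi(p_i)\in\Int K_i\text{ for all }i\}
\]
is nonempty. By Lemma~\ref{lem:distal}, finitely many of its $\cN$-translates cover $W(X_\infty)$. Applying this to the points $\xi_{x,n}$, we see that $R(K_0,\ldots,K_d)$ is syndetic. By Theorem~\ref{thm:density} it meets $R(U_0,\ldots,U_d)$.
\end{proof}

Suppose that $p_i(n)=q_i(n)v_i$, where each $T_{v_i}$ is transitive and the nonconstant integer polynomials $q_i$ are pairwise linearly independent modulo constants. Then $v_j\in G_{ij}$ for $0\le i<j\le d$. So the implication (3)$\Rightarrow$(1) proves \cite[Conjecture 1.3]{Al}.

For weakly mixing systems, conditions on pairs alone give the strongest conclusion.

\begin{thm}\label{thm:wm}
Let $X$ be a weakly mixing minimal $\Z^k$-system. The following are equivalent:
\begin{enumerate}
\item Every $G_{ij}$, $0\le i<j\le d$, is transitive on $X$.
\item $p_1,\ldots,p_d$ are jointly transitive.
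\item $R(U_0,\ldots,U_d)$ has Banach density one for all nonempty open $U_i$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (3)$\Rightarrow$(2)$\Rightarrow$(1). As $X_\infty$ is a point, Theorem~\ref{thm:density} gives (1)$\Rightarrow$(3).
\end{proof}

\section{Strong transitivity and polynomial iterates}

A continuous map $f\colon X\to X$ is \emph{strongly transitive} if for every nonempty open $U$ there is $r$ with $f(U)\cup\cdots\cup f^r(U)=X$. Such a map is surjective, but need not be minimal or invertible. For a single weakly mixing map no cubes are needed: the covering argument of \cite{KO,HSY} can be run inside a set of positive density.

\begin{thm}\label{thm:strong}
Let $f\colon X\to X$ be weakly mixing and strongly transitive. Let $p_0=0,p_1,\ldots,p_d\colon\Z\to\Z$ be polynomials with $p_i(n)-p_{i-1}(n)\to+\infty$ as $n\to+\infty$. For all nonempty open $U_0,\ldots,U_d$, the set of $n$ such that all $p_i(n)\ge0$ and $\bigcap_if^{-p_i(n)}(U_i)\ne\emptyset$ has Banach density one in $\N$.
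\end{thm}
\begin{proof}
For nonempty open $U,V$, the sets $N(U,V)=\{n\in\N:U\cap f^{-n}(V)\ne\emptyset\}$ are syndetic by strong transitivity. By weak mixing, any finite intersection of such sets contains another one \cite{Fur}. Applying this to the sets $N(U,f^{-j}(V))$ shows that $N(U,V)$ is \emph{thickly syndetic}: intervals of any given length occur in it syndetically. Thickly syndetic sets are preserved by finite intersections and by preimages under increasing integer affine maps. They meet each syndetic set in an infinite set.

We show that every $S\subset\N$ of positive upper Banach density contains a suitable $n$. We use induction on the weight, with $p_0$ distinguished. The case $d=0$ is trivial. Write $X=\bigcup_{j=1}^rf^j(U_0)$. Choose $m_1,\ldots,m_r\in\N$ successively so that:
\begin{enumerate}
\item $S'=\N\cap\bigcap_j(S-m_j)$ has positive upper Banach density;
\item if $\deg p_i=1$, then $p_i(m_j)\ge j$ and $V_i=\bigcap_jf^{-(p_i(m_j)-j)}(U_i)\ne\emptyset$;
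\item the polynomials $p_i(\cdot+m_j)$ with $\deg p_i\ge2$ have nonconstant pairwise differences.
\end{enumerate}
Any large $m_1$ will do. If $A$ has positive upper Banach density, then so does $A\cap(A-m)$ for a syndetic set of $m$, by Poincar\'e recurrence. Apply this to the intersection $A\subset S-m_1$ constructed so far. It shows that (1) is preserved for a syndetic set of choices $m_j=m_1+m$. Condition (2) is preserved for a thickly syndetic set of choices, and (3) excludes finitely many.

Form a new family as follows. For $\deg p_i=1$ take $p_i-p_i(0)$ with the set $V_i$. For $\deg p_i\ge2$ take all $p_i(\cdot+m_j)-j$, each with the set $U_i$. Let $q$ be the eventually smallest member. It has least degree, so subtracting it lowers the weight by (W).

Apply the induction hypothesis to $S'$ with a long initial segment removed, and take an $f^{q(n)}$-preimage of the resulting point. We get $n\in S'$ and $y\in X$ such that $f^{p_i(n+m_j)-j}(y)\in U_i$ for all $i\ge1$ and all $j$. Finally $y=f^j(x)$ for some $j\le r$ and $x\in U_0$. Then $n+m_j\in S$, and $f^{p_i(n+m_j)}(x)\in U_i$ for all $i$.
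\end{proof}

\section{Commutativity and minimality}\label{sec:ex}

Moothathu \cite{Moo} constructed a mixing shift which is not $\Delta$-transitive, so minimality cannot be dropped from Theorem~\ref{thm:main}. We show that two natural weakenings of the hypotheses also fail.

\subsection{A nilpotent example}
A counterexample to the ergodic criterion, with four sequences on the two-torus, appears in \cite{KKS}. The following example of the same kind uses two. Let $1,\alpha_1,\alpha_2$ be rationally independent. On $(\R/\Z)^2$ put $R_i(x,y)=(x+\alpha_i,y)$ and $S(x,y)=(x,y+x)$. These maps generate a two-step nilpotent group, which contains the minimal map $R_1S$. For $i=1,2$ let $g_i(n)=R_i^nS^{in}$. Then
\begin{align*}
g_i(n)(x,y)&=(x+n\alpha_i,\ y+inx),\\
g_2(n)g_1(n)^{-1}(x,y)&=(x+n(\alpha_2-\alpha_1),\ y+nx-n^2\alpha_1).
\end{align*}
By Weyl's theorem the product sequence and the difference sequence are transitive. However, the second coordinates $y_i$ of the points $g_i(n)(x,y)$ always satisfy $2y_1-y_2=y$. So $g_1,g_2$ are not jointly transitive.

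\subsection{A strongly transitive example}
We adapt Moothathu's idea of forbidding progressions. Let $X\subset\{0,1\}^{\Z_+^2}$ consist of the configurations in which no line $a+b=c$ contains three $1$'s in arithmetic progression. Let $f_v$, $v\in\Z_+^2$, be the shifts. If $U$ is a nonempty cylinder on $[0,m)^2$ and $v_1+v_2\ge2m$, then $f_v(U)=X$. Indeed, no such line meets both $[0,m)^2$ and $v+\Z_+^2$, and the remaining sites can be filled with zeros. So each $f_v$ with $v\ne0$ is mixing and strongly transitive.

Take the iterates $(2n,0)$, $(n,n)$ and $(0,2n)$, with $n\ge1$. Their product is transitive. Any two of them are jointly transitive, since two distant finite patterns create no new progression. But no point is sent by all three into the cylinder $\{x:x(0,0)=1\}$, so the three are not jointly transitive.

\medskip
The obstruction in the first example lives on a nilsystem, so it says nothing about weakly mixing actions. Our proof uses commutativity throughout, and we do not know the answer to the following question. A positive answer would unite Theorem~\ref{thm:wm} with the nilpotent case of \cite{HSY}.

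\begin{question}
Let a finitely generated nilpotent group act on $X$, and suppose that the action is minimal and weakly mixing. Let $g_0=1,g_1,\ldots,g_d$ be polynomial sequences such that $(g_i(n)g_j(n)^{-1})_n$ is transitive whenever $i\ne j$. Must $g_1,\ldots,g_d$ be jointly transitive?
\end{question}

\end{document}
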